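\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbars}{\bar\partial^*_t}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\opL}{\mathcal L}
\newcommand{\opH}{\mathcal H}
\newcommand{\opT}{\mathcal T}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\range}{Range}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A sharp pointwise condition for the $\bar\partial$-problem on $Z(q)$-domains}
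\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the weighted basic estimate for $\dbar$ holds in degree $q$ on a $Z(q)$ domain with $C^2$ boundary in a complex manifold. The condition is pointwise and involves no metric. In particular, the vanishing theorem of Chakrabarti, Harrington and Raich holds in every degree without their continuous subbundle, and it extends to annular domains. Examples show that the remaining hypotheses at the boundary cannot be dropped. One of them is a bounded domain in $\C^n$ with real analytic boundary whose Levi form has at most one negative eigenvalue, but on which $\dbar$ does not have closed range in $L^2_{0,q}$, for any prescribed $2\le q\le n-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weights and the $\dbar$-problem}
Let $\Om$ be a relatively compact domain in an $n$-dimensional complex manifold $M$, and let $1\le q\le n-1$. Condition $Z(q)$ asks that the Levi form have, at every boundary point, at least $n-q$ positive or at least $q+1$ negative eigenvalues. On a smoothly bounded domain it makes the $L^2$-cohomology $H^{p,q}_{L^2}(\Om)$ finite dimensional \cite{Hor65,FoKo72}. Vanishing requires global information, which is usually supplied by a weight $\vp$.

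Chakrabarti, Harrington and Raich \cite[Theorem 1.4]{CHR} proved that $H^{p,q}_{L^2}(\Om)=0$ if $\bd\Om$ and $\vp$ are smooth, the complex Hessian of $\vp$ has $n-q+1$ positive eigenvalues on $\ol\Om$, and this Hessian and the Levi form are both positive on a \emph{continuous subbundle} of $T^{1,0}(\bd\Om)$ of rank $n-q$. Extending a method of Andreotti and Vesentini \cite{AV65}, they use the subbundle to build one global metric adapted to both forms. They dispense with continuity when $q=n-1$ and leave the other degrees open. They also ask about $Z(q)$ domains with boundary components of both signs, such as annuli.

In the opposite direction, Harrington and Raich \cite{HRstrong} showed that weighted estimates on a domain in $\C^n$ restrict the signature of every form in the pencil spanned by the Levi form and the Hessian of the weight. The same pencil governs the boundary term in the holomorphic Morse inequalities \cite{Be05,HMZ}, which bound the cohomology of the $t$-th power of a line bundle up to $o(t^n)$.

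Less is known when the $n-q$ eigenvalues of the Levi form are only nonnegative, a case raised by Ho \cite{Ho95}. Closed range in $L^2$ has been obtained there under additional hypotheses, such as nonnegativity of sums of eigenvalues \cite{Ho91}, the weak $Z(q)$ condition \cite{HR15}, or conditions on third and fourth order invariants \cite{HRinv}.

\subsection{Results}
We treat weights and line bundles together. Let $L$ be a holomorphic line bundle with a $C^2$ Hermitian metric, given locally by $e^{-\vp}$, and let $\Theta$ be the complex Hessian of the local weights $\vp$. A global weight is the case of trivial $L$. Let $E$ be a holomorphic vector bundle of positive rank. All data need only be defined near $\ol\Om$. Smooth Hermitian metrics on $M$ and $E$ give $L^2$-norms $\norm{\cdot}_t$ on forms with values in $L^t\otimes E$, and adjoints $\dbars$. We say that the \emph{weighted basic estimate} holds if there is a constant $C$ such that, for all large integers $t$ and all $(0,q)$-forms $w\in\Dom(\dbar)\cap\Dom(\dbars)$,
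\begin{equation}\label{eq:basic}
t\norm{w}_t^2\le C\,Q_t(w),\qquad Q_t(w)=\norm{\dbar w}_t^2+\norm{\dbars w}_t^2 .
\end{equation}
It implies that $H^{0,q}_{L^2}(\Om,L^t\otimes E)=0$ for large $t$.

\begin{defn}\label{def:PN}
Let $\Om$ have $C^2$ boundary. The pair $(\Om,\Theta)$ satisfies \emph{condition $P(q)$} if
\begin{enumerate}
\item $\Theta$ has at least $n-q+1$ positive eigenvalues at every point of $\ol\Om$, and
\item for every $x\in\bd\Om$, both $\Theta$ and the Levi form are positive definite on some common subspace of $T^{1,0}_x(\bd\Om)$ of dimension $n-q$.
\end{enumerate}
It satisfies \emph{condition $N(q)$} if
\begin{enumerate}
\item $\Theta$ has at least $q+1$ negative eigenvalues at every point of $\ol\Om$, and
\item for every $x\in\bd\Om$, both $\Theta$ and the Levi form are negative definite on some common subspace of $T^{1,0}_x(\bd\Om)$ of dimension $q+1$.
\end{enumerate}
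\end{defn}

Nothing is assumed about how the subspaces depend on $x$. For a global weight we write $(\Om,\vp)$ in place of $(\Om,\Theta)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Om\Subset M$ be a domain with $C^2$ boundary, and let $1\le q\le n-1$. The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(\Om,\Theta)$ satisfies $P(q)$ or $N(q)$.
\item[(b)] $\Om$ satisfies $Z(q)$, and \eqref{eq:basic} holds for every $E$ and all metrics on $M$ and $E$.
\item[(c)] $\Om$ satisfies $Z(q)$, and \eqref{eq:basic} holds for some $E$ and some metrics on $M$ and $E$.
\end{enumerate}
\end{thm}

Condition $P(q)$ implies $P(r)$ for $q\le r\le n-1$, and $(p,r)$-forms are $(0,r)$-forms with values in $\Lambda^{p,0}$. Hence we obtain a vanishing theorem.

\begin{cor}\label{cor:vanishing}
Let $\Om\Subset M$ have $C^2$ boundary, and let $\vp$ be a $C^2$ function near $\ol\Om$ such that $(\Om,\vp)$ satisfies $P(q)$. Then $H^{p,r}_{L^2}(\Om,E)=0$ for every $E$, every $p$, and $q\le r\le n-1$.
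\end{cor}

This contains Theorems 1.4 and 1.5 of \cite{CHR}. (The first of these also has a negative alternative, but no global weight can satisfy it; see Section~\ref{sec:PN}.) For smoother boundaries one can also approach the corollary by showing that $\Om$ is $q$-complete and then using \cite{AnGr62} and the comparison theorems of \cite[\S3.4]{Hor65}. That route does not give \eqref{eq:basic}. Note that Theorem~\ref{thm:main} characterizes the estimate; we do not claim that (a) is necessary for vanishing alone.

By Theorem~\ref{thm:main}, no weight gives \eqref{eq:basic} on a $Z(q)$ domain with boundary components of both signs. Two unrelated weights nevertheless give vanishing.

\begin{thm}\label{thm:annulus}
Let $1\le q\le n-2$, and let $D\Subset\Om_1\Subset M$ be open sets with $C^2$ boundary. Suppose that there are $C^2$ functions $\vp$ near $\ol\Om_1$ and $\psi$ near $\ol D$ such that $(\Om_1,\vp)$ satisfies $P(q)$ and $(D,\psi)$ satisfies $P(n-q-1)$. Then $H^{p,q}_{L^2}(\Om_1\setminus\ol D,E)=0$ for every $p$ and every $E$ defined near $\ol\Om_1$.
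\end{thm}

We construct no global metric. Instead we show that \eqref{eq:basic} can be checked locally, with a \emph{different metric at each point} (Proposition~\ref{prop:local}). This principle needs neither $Z(q)$ nor any boundary regularity, and so it also globalizes the estimate of \cite{Ho91}. Write $\sigma_q(H)$ for the sum of the $q$ smallest eigenvalues of a Hermitian form $H$ on an inner product space.

\begin{thm}\label{thm:rough}
Let $\Om\Subset M$ be any open set. Suppose that near each $x\in\ol\Om$ there are holomorphic coordinates such that, in their Euclidean metric,
\begin{enumerate}
\item $\sigma_q(\Theta_x)>0$, and
\item for arbitrarily small neighborhoods $U$ of $x$, the set $\Om\cap U$ is an increasing union of relatively compact open subsets with $C^2$ boundary whose Levi forms satisfy $\sigma_q\ge0$.
\end{enumerate}
Then \eqref{eq:basic} holds for every $E$ and all metrics. In particular, it holds if $\Om$ is locally pseudoconvex and $\Theta$ has at least $n-q+1$ positive eigenvalues on $\ol\Om$.
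\end{thm}

One might hope to improve Corollary~\ref{cor:vanishing} by letting the two forms be positive on different subspaces, or by letting the Levi form be only nonnegative on the common subspace. Both are possible when $q=1$. Both fail for every other $q$.

\begin{thm}\label{thm:sharp}
Let $2\le q\le n-1$.
\begin{enumerate}
\item[(a)] There are an $n$-dimensional manifold $M$, a smooth function on $M$ whose complex Hessian has at least $n-1$ positive eigenvalues everywhere, and a smoothly bounded domain $\Om\Subset M$ whose Levi form has at least $n-q$ positive eigenvalues everywhere, such that $H^{q+1,q}_{L^2}(\Om)\ne0$.
\item[(b)] There is a bounded domain $\Om\subset\C^n$ with real analytic boundary on which the range of $\dbar:L^2_{0,q-1}(\Om)\to L^2_{0,q}(\Om)$ is not closed, although the Levi form is positive semidefinite at one boundary point and has at least $n-2$ positive eigenvalues at all the others.
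\end{enumerate}
\end{thm}

In (b), the pair $(\Om,|z|^2)$ satisfies $P(q)$ except at a single point. Thus the question in \cite{Ho95} has a negative answer in $L^2(\Om)$, and the necessary conditions of \cite{HRstrong} are not sufficient in general.

\section{Definitions and preliminaries}

\subsection{Hermitian forms and the Levi form}
We write $\opH_u$ for the complex Hessian of $u$. If $\rho$ is a $C^2$ defining function of $\Om$, negative inside, the Levi form $\opL$ is the restriction of $\opH_\rho$ to $T^{1,0}(\bd\Om)$.

Call a Hermitian form on a space of dimension $m\ge q$ \emph{critical} if in suitable linear coordinates it equals
\begin{equation}\label{eq:critical}
\sum_{j=1}^m\lambda_j|z_j|^2,\qquad \lambda_j\le0\ \text{ for } j\le q,\qquad \lambda_j\ge0\ \text{ for } j>q .
\end{equation}
A form is noncritical exactly when it has at least $m-q+1$ positive eigenvalues (\emph{positive type}) or at least $q+1$ negative eigenvalues (\emph{negative type}). These are disjoint open conditions, so the type is constant in a connected family of noncritical forms. Condition $Z(q)$ says that $\opL$ is nowhere critical.

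\subsection{Realizations of $\dbar$ and duality}
Throughout, constants denoted by $C$ are independent of $t$. A form on $\Om$ is \emph{supported in} an open set $U\subset M$ if it vanishes outside a compact subset of $U$. This compact set may meet $\bd\Om$.

A \emph{realization} of $\dbar$ is a choice, in each degree, of a closed restriction of the distributional $\dbar$ on $L^2$. We require that the domains contain the test forms, are stable under multiplication by $C^\infty(M)$, and are mapped each into the next. Except in Section~\ref{sec:annulus}, we use the maximal realization.

Let $g$ be an $L^2$ form of bidegree $(n,n-q)$ with values in $(L^t\otimes E)^*$. We give such forms the dual norm, again written $\norm{g}_t$; its local weight is $e^{t\vp}$. Put $[f,g]=\int_\Om f\wedge g$, and let $\#$ be the pointwise conjugate linear isometry with $(f,h)_t=[f,\#h]$. Let $\opT$ be the set of those $g$ for which $u\mapsto[\dbar u,g]$ is $L^2$-bounded on $\Dom(\dbar)$. By the definition of the adjoint, and integration by parts against test forms,
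\begin{equation}\label{eq:star}
\opT=\#\Dom(\dbars),\qquad \dbar\#h=\pm\#\dbars h .
\end{equation}
The same notation applies in every degree. For the maximal realization, $\opT$ is the closure of the test forms on $\Om$ in the graph norm of $\dbar$.

The spaces $\Dom(\dbar)$ and $\opT$ and the pairing $[\cdot,\cdot]$ do not depend on the metrics on $M$ and $E$. A change of these metrics alters the norms by factors that are bounded independently of $t$.

Let $\Pi$ be the orthogonal projection onto $\ker\dbar$ in degree $q$. Let $f\in\Dom(\dbar)$ and $h\in\Dom(\dbars)$. Since $(\ker\dbar)^\perp\subset\ker\dbars$, the forms $f-\Pi f$ and $\Pi h$ belong to $\Dom(Q_t)=\Dom(\dbar)\cap\Dom(\dbars)$, and
\begin{equation}\label{eq:split}
\begin{gathered}
(f,h)_t=(f-\Pi f,h)_t+(f,\Pi h)_t,\\
Q_t(f-\Pi f)=\norm{\dbar f}_t^2,\qquad Q_t(\Pi h)=\norm{\dbars h}_t^2 .
\end{gathered}
\end{equation}
So if $\norm{w}_t^2\le\kappa^2Q_t(w)$ on $\Dom(Q_t)$, then
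\begin{equation}\label{eq:bilinear}
|[f,g]|\le\kappa\big(\norm{\dbar f}_t\norm{g}_t+\norm{f}_t\norm{\dbar g}_t\big),\qquad f\in\Dom(\dbar),\ g\in\opT .
\end{equation}
In that case we also have $\ker\dbar=\range\dbar$ and $\ker\dbars=\range\dbars$ in degree $q$ \cite[\S1.1]{Hor65}.

\section{Two results in \texorpdfstring{$L^2$}{L2}-theory}

\subsection{Localization with varying metrics}
For a fixed metric, estimates such as \eqref{eq:basic} localize by a partition of unity; see, e.g., \cite{HRstrong}. Subelliptic and compactness estimates are known not to depend on the metric; see \c{C}elik and Straube \cite{CS09}, who also discuss earlier work of Sweeney. We combine the two ideas through a local form of \eqref{eq:bilinear}. Here $\Om\Subset M$ is any open set, with any realization of $\dbar$.

\begin{defn}
A point $x\in\ol\Om$ is \emph{regular} if it has a neighborhood $U$ such that, for large $t$ and all $f\in\Dom(\dbar)$ and $g\in\opT$ supported in $U$,
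\begin{equation}\label{eq:regular}
|[f,g]|\le Ct^{-1/2}\big(\norm{\dbar f}_t\norm{g}_t+\norm{f}_t\norm{\dbar g}_t+\norm{f}_t\norm{g}_t\big).
\end{equation}
\end{defn}

By the remarks after \eqref{eq:star}, regularity does not depend on the metrics on $M$ and $E$.

\begin{prop}\label{prop:local}
\textup{(i)} Suppose that, for some metrics on $M$ and $E$, the estimate \eqref{eq:basic} holds for forms supported in a neighborhood of $x$. Then $x$ is regular.

\textup{(ii)} If every point of $\ol\Om$ is regular, then \eqref{eq:basic} holds for all metrics.
\end{prop}

\begin{proof}
(i) Let $\chi$ be a real cutoff function supported in the given neighborhood and equal to $1$ on a smaller neighborhood $U$ of $x$. The commutators of $\chi$ with $\dbar$ and $\dbars$ are bounded independently of $t$, so
\[
\norm{\chi w}_t\le Ct^{-1/2}\big(Q_t(w)^{1/2}+\norm{w}_t\big)\qquad\text{for all } w\in\Dom(Q_t).
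\]
If $f$ and $g=\#h$ are supported in $U$, then \eqref{eq:split} gives
\[
[f,g]=\big(\chi(f-\Pi f),h\big)_t+(f,\chi\Pi h)_t .
\]
Apply the preceding inequality to $w=f-\Pi f$ and to $w=\Pi h$. In view of \eqref{eq:star} and \eqref{eq:split}, the result is \eqref{eq:regular}.

(ii) Choose finitely many real smooth functions $\chi_j$, each supported in a neighborhood where \eqref{eq:regular} holds, with $\sum\chi_j^2=1$ on $\ol\Om$. For any metrics and any $w\in\Dom(Q_t)$,
\[
\norm{w}_t^2=\sum_j[\chi_jw,\chi_j\#w]\le Ct^{-1/2}\norm{w}_t\big(Q_t(w)^{1/2}+\norm{w}_t\big).
\]
The last term is absorbed when $t$ is large.
\end{proof}

\subsection{An estimate for the Euclidean metric}
The next lemma is a version of the tangential integration by parts used in \cite{Sh85,HR15,CHR}. We arrange the proof so that a $C^2$ boundary is enough.

\begin{lem}\label{lem:flat}
Let $\Om\Subset\C^n$ have $C^2$ boundary, let $\vp\in C^2(\ol\Om)$, and let $U$ be a bounded open set. Let $X_1,\dots,X_m$, $m\ge0$, be orthonormal $(1,0)$ vector fields of class $C^1$ on $\ol U$, with $X_i\rho=0$ on $U\cap\bd\Om$. Fix $0\le\theta<1$ and put
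\[
e(H)=\sigma_q(H)-\theta\sum_{i=1}^mH(X_i,X_i).
\]
If $e(\Theta)\ge c>0$ on $U\cap\Om$ and $e(\opL)\ge0$ on $U\cap\bd\Om$, then
$(ct-C)\norm{w}_t^2\le Q_t(w)$
for all scalar forms $w\in\Dom(Q_t)$ supported in $U$. If $m=0$, we can take $C=0$.
\end{lem}

\begin{proof}
By the density lemma we may assume that $w$ is $C^1$ on $\ol\Om$. The Morrey--Kohn--H\"ormander identity then reads
\begin{equation}\label{eq:MKH}
Q_t(w)=\sum_J\norm{\ol\nabla w_J}_t^2+t\int_\Om\Theta[w]\,e^{-t\vp}dV+\int_{\bd\Om}\opH_\rho[w]\,e^{-t\vp}dS;
\end{equation}
see \cite[\S2.1]{Hor65} or \cite[Chapter 2]{Str10} for both facts. Here $\ol\nabla u=(\bd u/\bd\bar z_k)_k$, the measure $dS$ is surface measure divided by $|\nabla\rho|$, and $H[w]=\sum_K\sum_{j,k}H_{j\bar k}w_{jK}\ol{w_{kK}}$, with $J$ and $K$ increasing multi-indices. We have $\Theta[w]\ge\sigma_q(\Theta)|w|^2$. The boundary condition gives $\opH_\rho[w]\ge\sigma_q(\opL)|w|^2$ on $\bd\Om$ (see \cite[Lemma 4.7]{Str10}). This settles the case $m=0$.

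Let $u$ be a coefficient of $w$, and let $X=\sum a_j\,\bd/\bd z_j$ be one of the $X_i$. The form $\alpha=\sum a_ju\,d\bar z_j$ is $C^1$ and lies in $\Dom(\dbars)$. Writing $O$ for a bound uniform in $t$, we have
\[
\sum_j|\ol\nabla\alpha_j|^2-|\dbar\alpha|^2
=\sum_{j,k}\frac{\bd\alpha_j}{\bd\bar z_k}\ol{\frac{\bd\alpha_k}{\bd\bar z_j}}
=|\ol Xu|^2+O\big(|u||\ol\nabla u|+|u|^2\big).
\]
Put
\[
S_X(u)=t\int_\Om\Theta(X,X)|u|^2e^{-t\vp}dV+\int_{\bd\Om}\opL(X,X)|u|^2e^{-t\vp}dS .
\]
Then \eqref{eq:MKH} for $\alpha$ yields
\[
0\le\norm{\dbars\alpha}_t^2\le\norm{\ol Xu}_t^2+S_X(u)+C\norm{u}_t\big(\norm{\ol\nabla u}_t+\norm{u}_t\big).
\]
Sum over $i$ and multiply by $\theta$. Since $\sum_i|\ol X_iu|^2\le|\ol\nabla u|^2$ and $\theta<1$, we obtain
\[
\norm{\ol\nabla u}_t^2\ge-\theta\sum_iS_{X_i}(u)-C\norm{u}_t^2 .
\]
Inserting this in \eqref{eq:MKH} for each coefficient of $w$ proves the lemma.
\end{proof}

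\section{Constructing a common subspace for two Hermitian forms}

We use the description of higher rank numerical ranges by Li and Sze \cite{LS08}. Applied at the point $0$, it says the following. \emph{Let $A$ and $B$ be Hermitian forms on a finite dimensional space, and suppose that $aA+bB$ has at least $k$ nonnegative eigenvalues for all real $a,b$. Then $A$ and $B$ both vanish on some subspace of dimension $k$.}

\begin{lem}\label{lem:pencil}
Let $A$ and $B$ be Hermitian forms on $\C^m$ such that $(1-s)A+sB$ has at least $k$ positive eigenvalues for every $0\le s\le1$. Then $A$ and $B$ are both positive definite on some subspace of dimension $k$.
\end{lem}

\begin{proof}
By compactness, the hypothesis survives the subtraction of $\epsilon|v|^2$ from both forms, for some $\epsilon>0$. For $(v,y,y')\in\C^m\oplus\C^k\oplus\C^k$ consider
\[
\tilde A=A(v,v)-\epsilon|v|^2-|y|^2,\qquad \tilde B=B(v,v)-\epsilon|v|^2-|y'|^2 .
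\]
The form $a\tilde A+b\tilde B$ has $k$ nonnegative eigenvalues on the first summand if $a,b\ge0$, on the second if $a<0$, and on the third if $b<0$. So $\tilde A$ and $\tilde B$ vanish on a subspace of dimension $k$. On this subspace $v=0$ forces $y=y'=0$. Its projection to $\C^m$ therefore has dimension $k$, and there $A(v,v)\ge\epsilon|v|^2$ and $B(v,v)\ge\epsilon|v|^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Sufficiency}
Each of $P(q)$ and $N(q)$ implies $Z(q)$. So (a)$\Rightarrow$(b) follows from Proposition~\ref{prop:local}(ii) and the next statement. Connectedness of $\Om$ plays no role here.

\begin{prop}\label{prop:point}
If the requirements of $P(q)$, or those of $N(q)$, hold at a point $x\in\ol\Om$, then $x$ is regular for the maximal realization.
\end{prop}

\begin{proof}
We will choose a basis $e_1,\dots,e_n$ of $T_x^{1,0}M$ and holomorphic coordinates with $\bd/\bd z_j=e_j$ at $x$. We then use a metric on $M$ that is Euclidean in these coordinates near $x$, and a metric on $E$ for which a holomorphic frame near $x$ is orthonormal. By Proposition~\ref{prop:local}(i), Lemma~\ref{lem:flat} and continuity, it is enough to arrange that $e(\Theta)>0$ and $e(\opL)>0$ at $x$. We take $x\in\bd\Om$ and write $T=T_x^{1,0}(\bd\Om)$. At an interior point, one starts from a positive subspace of dimension $n-q+1$ or a negative subspace of dimension $q+1$ for $\Theta$, and omits all mention of $T$ and $\opL$.

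Assume $P(q)$, and let $V\subset T$ be the common positive subspace. Since $\Theta$ has more than $\dim V$ positive eigenvalues, it is positive definite on $V\oplus\C e_n$ for some $e_n$. After a small perturbation, $e_n\notin T$. Choose a basis $e_q,\dots,e_{n-1}$ of $V$ and complete it to a basis $e_1,\dots,e_{n-1}$ of $T$. Now multiply $e_1,\dots,e_{q-1}$ by $\epsilon>0$. As $\epsilon\to0$, the matrices of $\Theta$ and $\opL$ each tend to the direct sum of a zero block of size $q-1$ and a positive definite block. Hence $\sigma_q(\Theta)>0$ and $\sigma_q(\opL)>0$ for small $\epsilon$, and we take $m=0$.

Assume $N(q)$, and let $e_1,\dots,e_{q+1}$ span the common negative subspace. Complete them to a basis so that $e_1,\dots,e_{n-1}$ span $T$, and multiply $e_{q+2},\dots,e_n$ by $\epsilon$. Let $H$ be $\Theta$ or $\opL$. As $\epsilon\to0$, its matrix tends to the direct sum of a zero block and a block with eigenvalues $\mu_1\le\dots\le\mu_{q+1}<0$. Thus
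\[
\sigma_q(H)-\sum_{i=1}^{q+1}H(e_i,e_i)\longrightarrow-\mu_{q+1}>0 .
\]
Fix $\epsilon$ small, and then $\theta$ close to $1$. Take $m=q+1$. The fields $X_i$ are obtained by projecting $\bd/\bd z_1,\dots,\bd/\bd z_{q+1}$ orthogonally to $\ker\bd\rho$ and orthonormalizing. They are $C^1$ near $x$, and $X_i(x)=e_i$.
\end{proof}

\subsection{Necessity}
For domains in $\C^n$, part (ii) below is contained in \cite{HRstrong}, whose argument adapts \cite[Theorem 3.2.1]{Hor65}. We give a short proof of the same kind from \eqref{eq:bilinear}.

\begin{prop}\label{prop:necessary}
Let $\Om$ have $C^2$ boundary and satisfy \eqref{eq:basic}. Then
\begin{enumerate}
\item[(i)] $\Theta$ is noncritical at every $x\in\ol\Om$, and
\item[(ii)] $\Theta+s\opL$ is noncritical on $T_x^{1,0}(\bd\Om)$ for all $x\in\bd\Om$ and $s\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Using holomorphic frames near $x$, we have \eqref{eq:bilinear} with $\kappa=Ct^{-1/2}$ for scalar forms supported in a chart. Fix a smooth function $0\le\eta_0\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$ put $r=Rt^{-1/2}$ and $\eta=\eta_0(|z|/r)$. Below, $o(1)$ refers to $t\to\infty$ with $R$ fixed, and the constants $C$ are independent of $R$ once $t$ is large.

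(i) Suppose that $\Theta_x$ has the form \eqref{eq:critical}. Choose $x_t\in\Om$ with $x_t\to x$ and $t^{1/2}\dist(x_t,\bd\Om)\to\infty$, and translate the origin to $x_t$. By Taylor's formula there are holomorphic polynomials $h_t$ with
\[
t\vp=2\re h_t+t\sum\lambda_j|z_j|^2+o(1)\qquad\text{on }|z|\le2r .
\]
With $dz=dz_1\wedge\dots\wedge dz_n$, set
\begin{equation}\label{eq:test}
\begin{aligned}
f&=\eta\exp\Big(h_t+t\sum_{j\le q}\lambda_j|z_j|^2\Big)\,d\bar z_1\wedge\dots\wedge d\bar z_q,\\
g&=\eta\exp\Big(-h_t-t\sum_{j>q}\lambda_j|z_j|^2\Big)\,dz\wedge d\bar z_{q+1}\wedge\dots\wedge d\bar z_n .
\end{aligned}
\end{equation}
Only the derivatives of $\eta$ contribute to $\dbar f$ and $\dbar g$. Put $G=\exp(-t\sum|\lambda_j||z_j|^2)$ and $I(r)=\int_{|z|\le r}G\,dV$. Then $\norm{f}_t^2$ and $\norm{g}_t^2$ are at most $CI(2r)$, while $\norm{\dbar f}_t^2$ and $\norm{\dbar g}_t^2$ are at most $Cr^{-2}I(2r)$. Also $I(r)\le C|[f,g]|$. So \eqref{eq:bilinear} gives $I(r)\le CR^{-1}I(2r)$. But $G$ is nonincreasing along rays, so $I(2r)\le2^{2n}I(r)$. This is a contradiction for large $R$.

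(ii) Suppose that the form is critical. Choose coordinates centered at $x$ with $\rho=2\re z_n+O(|z|^2)$ in which
\[
(\Theta+s\opH_\rho)_x(z,z)=\sum_{j<n}\lambda_j|z_j|^2+2\re\big(\bar z_n\ell(z)\big),
\]
where $\ell$ is linear and the $\lambda_j$ are as in \eqref{eq:critical}. Set $\lambda_n=0$. Since $\bar z_n=-z_n+\rho+O(|z|^2)$, there is a holomorphic polynomial $h$ with
\[
\vp+s\rho=2\re h+\sum\lambda_j|z_j|^2+O(|\rho||z|)+o(|z|^2).
\]
Put $\tau=st+t^{3/4}$ and $h_t=th+t^{3/4}z_n$. As $tr=o(\tau)$ and $t^{3/4}r^2=o(1)$, we get
\[
t\vp+\tau\rho=2\re h_t+t\sum\lambda_j|z_j|^2+o(1)(1+\tau|\rho|)\qquad\text{on }|z|\le2r .
\]
Fix a nonzero $\beta\in C_c^\infty((-2,-1))$ with $\beta\ge0$. Define $f$ and $g$ by \eqref{eq:test}, but replace the factor $d\bar z_n$ of $g$ by the $\dbar$-closed form $\beta(\tau\rho)\dbar\rho$. Then $g$ is $C^1$ with compact support in $\Om$, and again only the derivatives of $\eta$ contribute to $\dbar f$ and $\dbar g$. On $\Om\cap\{|z|\le2r\}$, each of
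\[
|f|^2e^{-t\vp},\qquad |g|^2e^{t\vp},\qquad r^2|\dbar f|^2e^{-t\vp},\qquad r^2|\dbar g|^2e^{t\vp}
\]
is at most $Ce^{\tau\rho/2}G$. Moreover, $f\wedge g$ is a fixed nonzero multiple of $(1+o(1))\eta^2\beta(\tau\rho)G\,dV$.

Use $\xi=(z_1,\dots,z_{n-1},\im z_n)$ and $\rho$ as real coordinates, and now let $I(r)=\int_{|\xi|\le r}G\,d\xi$. If $|\xi|\le r/2$ and $|\tau\rho|\le2$, then $\re z_n=O(\tau^{-1}+r^2)=o(r)$, so $\eta=1$. Hence \eqref{eq:bilinear} gives
\[
\tau^{-1}I(r/2)\le CR^{-1}\tau^{-1}I(2r).
\]
Since $I(2r)\le4^{2n-1}I(r/2)$, this is again impossible for large $R$.
\end{proof}

As (b)$\Rightarrow$(c) is trivial, it remains to prove (c)$\Rightarrow$(a). By (i) and connectedness, $\Theta$ has the same type throughout $\ol\Om$. Fix $x\in\bd\Om$, and let $\Theta_T$ be the restriction of $\Theta$ to $T_x^{1,0}(\bd\Om)$. By (ii) and $Z(q)$, the forms $(1-s)\Theta_T+s\opL$, $0\le s\le1$, are noncritical. They all therefore have the type of $\Theta_T$.

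If $\Theta$ has positive type, then $\Theta_T$ has at least $n-q$ positive eigenvalues, and Lemma~\ref{lem:pencil} gives $P(q)$. If $\Theta$ has negative type, then $\Theta_T$ has at least $q$ negative eigenvalues. So it cannot have positive type, and Lemma~\ref{lem:pencil} applied to $-\Theta_T$ and $-\opL$ gives $N(q)$. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorems~\ref{thm:annulus} and \ref{thm:rough}}

\subsection{Proof of Theorem~\ref{thm:annulus}}\label{sec:annulus}
We use mixed boundary conditions, as Li and Shaw \cite{LiSh13} do for pseudoconvex annuli. We may assume that $p=0$. Write $\Om=\Om_1\setminus\ol D$ and $F=\Lambda^{n,0}\otimes E^*$. An $E$-valued $(0,j)$-form is the same thing as an $F^*$-valued $(n,j)$-form.

Let $\rho$ be a defining function of $D$, and put $D'=D\cup\{\rho<\epsilon\}$. For small $\epsilon>0$ we have $D'\Subset\Om_1$, and $(D',\psi)$ still satisfies $P(n-q-1)$, by continuity and the compactness of $\bd D$. Choose $\chi\in C_c^\infty(D')$ equal to $1$ near $\ol D$. Let $f\in L^2_{0,q}(\Om,E)$ be $\dbar$-closed.

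We first move the support of $f$ into the collar $A=D'\setminus\ol D$. The form $\gamma=\dbar\chi\wedge f$ is closed and has compact support in $D'$. By \eqref{eq:star}, $\gamma=\#h$ for an $F$-valued $(0,n-q-1)$-form $h\in\ker\dbars$ on $D'$. Since \eqref{eq:basic} holds on $D'$ in this degree, $h\in\range\dbars$ for large $t$. Thus $\gamma=\dbar v$, where $v$ is a limit of test forms on $D'$ in the graph norm. Extended by zero, $v$ satisfies $\dbar v=\gamma$ on $\Om_1$. The form $(1-\chi)f+v$ is then closed on $\Om_1$, hence exact by Corollary~\ref{cor:vanishing}. It remains to show that the closed form $f_0=\chi f-v$, which vanishes on $\Om\setminus A$, is exact on $\Om$.

Consider the realization of $\dbar$ on $A$ whose domain consists of the forms whose extension by zero to $\Om$ lies in the maximal domain on $\Om$. We claim that every point of $\ol A$ is regular for this realization and the weight $-\psi$.

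Near a point of $A\cup\bd D$, the realization agrees with the maximal one. The Hessian of $-\psi$ has at least $q+2$ negative eigenvalues. On $\bd D$ it shares a negative subspace of dimension $q+1$ with the Levi form of $A$, which is minus that of $D$. So Proposition~\ref{prop:point} applies.

Now take $u\in\Dom(\dbar)$ and $g\in\opT$ supported near a point of $\bd D'$. Translating inward and mollifying shows that $u$ is a limit of test forms on $D'$ in the graph norm. Also, $g$ is an $F$-valued $(0,n-q)$-form in the maximal domain on $D'$, and its norm has weight $e^{-t\psi}$. The inequality \eqref{eq:regular} is symmetric in its two forms. It therefore follows from the regularity of the point for $D'$, in degree $n-q$, with bundle $F$ and weight $\psi$. This holds by Proposition~\ref{prop:point}, because $P(n-q-1)$ implies $P(n-q)$.

By Proposition~\ref{prop:local}, \eqref{eq:basic} holds for the mixed realization. Hence $f_0=\dbar u$ on $A$ for some $u$ in its domain, and the extension of $u$ by zero solves $\dbar u=f_0$ on $\Om$.

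\subsection{Proof of Theorem~\ref{thm:rough}}
Take $U$ as in (2), so small that $L$ and $E$ are trivial and $\sigma_q(\Theta)\ge c>0$ near $\ol U$. Let $D_\nu$ be the sets exhausting $\Om\cap U$. Lemma~\ref{lem:flat} with $m=0$ gives \eqref{eq:bilinear} on each $D_\nu$, for the flat metrics, with $\kappa=(ct)^{-1/2}$. A test form on $\Om\cap U$ is supported in some $D_\nu$, and every $g\in\opT$ supported in $U$ is a limit of such test forms in the graph norm. So $x$ is regular, and Proposition~\ref{prop:local} gives \eqref{eq:basic}.

If $\Om$ is locally pseudoconvex, then (2) holds in any coordinates. If $\Theta_x$ has $n-q+1$ positive eigenvalues, then the coordinates in the proof of Proposition~\ref{prop:point} give (1).

\section{Examples}

\subsection{The conditions $P(q)$ and $N(q)$}\label{sec:PN}
A continuous subbundle can fail to exist for purely topological reasons. Let $n\ge5$ be odd, and let
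\[
\Om=\{z\in\C^n:|z_1|^4-|z_1|^2+|z_2|^2+\dots+|z_n|^2<1\}.
\]
This domain is not pseudoconvex, but its Levi form is positive where $dz_1=0$. Hence $(\Om,|z|^2)$ satisfies $P(2)$. Radial projection identifies $\bd\Om$ with $S^{2n-1}$. A continuous subbundle of $T^{1,0}(\bd\Om)$ of rank $n-2$ would have a complementary complex line bundle, necessarily trivial. This would give two independent vector fields on $S^{2n-1}$, which do not exist for odd $n$ \cite{Ad62}.

Condition $N(q)$ holds, for instance, on the complement of a closed ball in $\CP^n$ with $L=\mathcal O(-1)$ and $q\le n-2$. It never holds for a global weight $\vp$. Indeed, by (1), a minimum point $x$ of $\vp$ on $\ol\Om$ would lie on $\bd\Om$. There $d\vp=-a\,d\rho$ with $a\ge0$, and the second derivative test gives $\opH_\vp+a\opL\ge0$ on $T_x^{1,0}(\bd\Om)$. This contradicts (2).

\subsection{Incompatible weights: proof of Theorem~\ref{thm:sharp}(a)}
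Let
\[
Y=\{[x:y]\in\CP^{q+1}:x\in\C^2\setminus\{0\},\ y\in\C^q\setminus\{0\}\},\qquad u=\log\frac{|x|^2}{|y|^2}.
\]
Let $M$ be the total space of $\mathcal O(-1)^{\oplus(n-q-1)}$ over $Y$. Its points are lines in $Y$ together with vectors $w_1,\dots,w_{n-q-1}\in\C^{q+2}$ on them. The function $\nu=\sum|w_i|^2$ is plurisubharmonic. It is strictly so along the fibers, and in all directions where $\nu>0$.

Let $\pi:M\to\CP^1\times\CP^{q-1}$ be the submersion given by $([x],[y])$. Then $\opH_u$ is the pullback of the difference of the two Fubini--Study metrics, and $|\bd u|^2+\opH_\nu$ is positive definite on $\ker d\pi$. Let $W_1$ and $W_2$ be the preimages under $d\pi$ of the tangent spaces of the two factors. Their dimensions are $n-q+1$ and $n-1\ge n-q+1$. For $b>0$, the form
\[
a\opH_u+b|\bd u|^2+\opH_\nu
\]
is positive definite on $W_1$ if $a>0$, and on $W_2$ if $a<0$. In particular, the Hessian of $\vp=e^{-u}+\nu$ has at least $n-1$ positive eigenvalues.

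Put $\rho=u^2+\nu-1$. Then $\Om=\{\rho<0\}$ is a smoothly bounded relatively compact domain. At boundary points with $u\ne0$, the form $\opH_\rho$ is positive definite on $W_1$ or $W_2$. At those with $u=0$ we have $\nu=1$, so it is positive definite on the whole tangent space. Thus $\opL$ has at least $n-q$ positive eigenvalues.

Let $\omega$ be a volume form on $\CP^1\times\CP^{q-1}$. The $(q+1,q)$-form $f=\bd u\wedge\pi^*\omega$ is $\dbar$-closed, since $\dbar\bd u$ is a pullback under $\pi$. If $f$ had an $L^2$ primitive on $\Om$, it would have a smooth primitive $v$, by the Dolbeault isomorphism for currents. On the zero section $Y\cap\Om$, which has dimension $q+1$, we would have $f=\dbar v=dv$. So $f$ would have integral zero over the compact hypersurface $\{u=0\}\subset Y$. But this hypersurface is a circle bundle over $\CP^1\times\CP^{q-1}$, and $\bd u=i\,d\theta$ on each fiber $\{[e^{i\theta}x:y]\}$. The integral is therefore $\pm2\pi i\int\omega\ne0$.

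\subsection{One degenerate point: proof of Theorem~\ref{thm:sharp}(b)}
Write $z=(z',z'',z_n)\in\C^q\times\C^{n-q-1}\times\C$. Put $d=q+1$ and $N=2d+1$, and let
\[
\rho=2\re z_n+|z''|^2-|\Phi(z')|^2+c|z|^{2N},\qquad \Phi(z')=z_1^d+\dots+z_q^d .
\]
By Sard's theorem, we can choose $c>0$ so that $-c$ is a regular value of the function $(2\re z_n+|z''|^2-|\Phi|^2)|z|^{-2N}$ on $\C^n\setminus\{0\}$. Then $d\rho\ne0$ on $\{\rho=0\}$, including at the origin. Let $\Om$ be the component of the bounded set $\{\rho<0\}$ that has $0$ on its boundary.

For $z\ne0$, the form $\opH_\rho$ is positive definite on $\ker d\Phi$, so $\opL$ has at least $n-2$ positive eigenvalues. At the origin $\opL=|dz''|^2\ge0$. It remains to prove that the range of $\dbar$ is not closed.

The reason is that $e^{-|\Phi|^2}$ is integrable on $\C^q$, although the Hessian of $|\Phi|^2$ has rank at most one. Since $d\Phi\ne0$ away from $0$, we can use $\Phi$ as a local coordinate to see that $\int_{1\le|z'|\le2}e^{-\mu|\Phi|^2}dV\le C/\mu$ for all $\mu>0$. Scaling, and then summing over dyadic shells outside the ball of radius $\tau^{-1/(2d)}$, we find
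\begin{equation}\label{eq:shell}
\int_{r\le|z'|\le2r}e^{-\tau|\Phi|^2}dV\le\frac{C}{\tau r^2},\qquad
\int_{\C^q}e^{-\tau|\Phi|^2}dV\le C\tau^{-q/d}.
\end{equation}

Let $\tau\to\infty$. From now on norms are unweighted and constants are independent of $\tau$. Put
\[
\delta=\tau^{-1/(2N)},\qquad G=e^{-\tau(|\Phi|^2+|z''|^2)},\qquad a_\tau=\delta\,\tau^{-q/d}\,\tau^{-(n-q)} .
\]
With $\eta_0$ and $\beta$ as in the proof of Proposition~\ref{prop:necessary}, let $\eta_1=\eta_0(|z'|/\delta)$ and $\eta_2=\eta_0(|(z'',z_n)|/\delta)$. Writing $d\bar z'$ and $d\bar z''$ for the wedge products of the corresponding differentials, define
\[
f=e^{\tau z_n-\tau|\Phi|^2}d\bar z',\qquad
g=\eta_1\eta_2\,e^{-\tau z_n-\tau|z''|^2}\beta(\tau\rho)\,dz\wedge d\bar z''\wedge\dbar\rho .
\]
The $(0,q)$-form $f$ is smooth and closed on all of $\C^n$, so its restriction to $\Om$ lies in the range of $\dbar$. The form $g$ is a test form on $\Om$, supported in $|z|\le3\delta$. On a fixed small ball about $0$ we use the real coordinates $(z',z'',y,\rho)$, where $y=\im z_n$.

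First, $|f|^2=e^{\tau\rho}Ge^{-c\tau|z|^{2N}}$. On $\Om$ this is exponentially small outside the ball, and at most $e^{\tau\rho}Ge^{-c\tau y^{2N}}$ inside it. By \eqref{eq:shell},
\begin{equation}\label{eq:f}
\norm{f}^2\le Ca_\tau .
\end{equation}

Next, $f\wedge g$ is a fixed nonzero multiple of $(1+o(1))\eta_1\eta_2\beta(\tau\rho)G\,dV$. Consider the part of the ball where
\[
|z'|\le\tau^{-1/(2d)},\qquad |z''|\le\tau^{-1/2},\qquad |y|\le\delta/2,\qquad -2\le\tau\rho\le-1 .
\]
There $\re z_n=o(\delta)$, so $\eta_1\eta_2=1$, and $G$ is bounded below by a positive constant. Hence
\begin{equation}\label{eq:fg}
a_\tau\le C|[f,g]| .
\end{equation}

Finally, only the derivatives of $\eta_1$ and $\eta_2$ contribute to $\dbar g$. On the support of $g$,
\[
\big|e^{-\tau z_n-\tau|z''|^2}\big|^2=e^{-\tau\rho}Ge^{c\tau|z|^{2N}}\le CG .
\]
The form $\dbar\eta_1$ is $O(\delta^{-1})$ and is supported in $\delta\le|z'|\le2\delta$. By the first bound in \eqref{eq:shell}, its term in $\dbar g$ has squared norm at most
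\[
C\delta^{-2}\cdot\frac1{\tau\delta^2}\cdot\delta\,\tau^{-(n-q)}=Ca_\tau\,\tau^{2/N-1/d}.
\]
The form $\dbar\eta_2$ involves only $d\bar z_{q+1},\dots,d\bar z_n$. So only the derivatives $\bd\rho/\bd\bar z_j$ with $j\le q$ survive in $\dbar\eta_2\wedge d\bar z''\wedge\dbar\rho$, and these are $O(\delta^{2d-1})$ on the support of $g$. This term therefore has squared norm at most $Ca_\tau\delta^{4d-4}$. Since $N>2d$, we conclude that
\begin{equation}\label{eq:g}
\norm{\dbar g}^2=o(a_\tau).
\end{equation}

If the range of $\dbar$ were closed, we could solve $\dbar v=f$ on $\Om$ with $\norm{v}\le C\norm{f}$. Then \eqref{eq:f} and \eqref{eq:g} would give
\[
|[f,g]|=|[v,\dbar g]|\le C\norm{f}\,\norm{\dbar g}=o(a_\tau),
\]
contradicting \eqref{eq:fg}. This proves Theorem~\ref{thm:sharp}(b).

In particular, $H^{0,q}_{L^2}(\Om)$ is infinite dimensional and not Hausdorff. The ordinary Dolbeault group $H^{0,q}(\Om)$ nevertheless vanishes by \cite{AnGr62}, because the Hessian of the exhaustion $|z|^2-\log(-\rho)$ is positive definite on $\ker d\Phi$.

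\end{document}
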